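\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\let\phi=\varphi
\newcommand{\Cont}{\mathrm{Cont}_0(M)}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Continuity of the contact Lorentzian distance]
{A direct proof of the continuity of the Lorentzian distance in contact geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedicke proved that a contact form on a closed manifold determines a Lorentzian
distance function on the group of contactomorphisms, and that this function is
continuous both in the interval topology and in the topology of Shelukhin's
Hofer norm. We give a short self-contained proof. The Lorentzian distance bounds
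the length of every path, causal or not, so the end points of a path can be moved
in either time direction. One estimate then gives upper and lower semi-continuity
in both topologies. No auxiliary distance function and no comparison of the two
topologies is needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\xi=\ker\alpha)$ be a closed co-oriented contact manifold and let $\Cont$
be the group of its contactomorphisms that are contact isotopic to the identity.
A \textit{path} is a smooth isotopy $\gamma=(\gamma_t)_{t\in[0,1]}$ in $\Cont$
with arbitrary starting point. We write $\alpha(\dot\gamma_t)$ for the function
$x\mapsto\alpha(\partial_t\gamma_t(x))$ on $M$. It is the contact Hamiltonian of
$\gamma$ composed with $\gamma_t$, so the two have the same extrema.

Following Eliashberg and Polterovich \cite{EP}, call $\gamma$ \textit{positive}
if $\alpha(\dot\gamma_t)>0$ for all $t$, and \textit{non-negative} if
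$\alpha(\dot\gamma_t)\geq0$ for all $t$. Write $\phi\ll\psi$ if some positive path
leads from $\phi$ to $\psi$, and $\phi\preccurlyeq\psi$ if some non-negative path
does. These relations play the part of the chronological and causal relations of
a spacetime. With
$$I^+(\phi):=\{\psi\mid\phi\ll\psi\},\qquad I^-(\phi):=\{\psi\mid\psi\ll\phi\},$$
the sets $I^+(\phi)\cap I^-(\psi)$ generate the \textit{interval topology} of
Chernov and Nemirovski \cite{CN}.

In \cite{Hedicke} Hedicke introduced a Lorentzian distance function $\tau_\alpha$
for these relations. The Lorentzian distance of a spacetime is in general only
lower semi-continuous (see \cite{Beem}). In contrast, the main theorem of
\cite{Hedicke} says that $\tau_\alpha$ is always continuous, in the interval
topology as well as for the Hofer norm of Shelukhin \cite{Shelukhin}. The proof of
continuity has three stages. Intervals are shown to be open for the Hofer norm, a
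case analysis controls $\tau_\alpha$ along the Reeb flow, and this control is
extended to intervals. All three stages rest on a lemma that corrects a path by
a reparametrised Reeb flow.

A second approach is due to Nakamura \cite[Section 2]{Nakamura}. He expresses
$\tau_\alpha$ through functions $\delta^\pm_\alpha$ defined by pointwise bounds on
Hamiltonians. A description of $\delta^\pm_\alpha$ by the order relation and the
Reeb flow gives their continuity in the interval topology. A further description
by integrals gives their triangle inequality and a bound by the Hofer norm. They
then define a pseudo-metric that induces the interval topology and is dominated by
the Hofer metric. Up to sign, the same functions are the selectors $c^\alpha_\pm$
of Allais and Arlove \cite{AA}, which go back to Arlove's thesis and were inspired
by \cite{FPR}.

Here we prove the continuity of $\tau_\alpha$ in the way one proves the continuity
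of a length metric, by attaching short paths at the two ends of a given path. In a
spacetime this classical argument gives only lower semi-continuity, because the
attached curves have to be causal. On $\Cont$ they may be arbitrary. The estimate
is therefore symmetric, and it applies to any topology in which nearby points are
joined, in both directions, by paths of almost non-negative length. For the two
topologies at hand this can be read off from the definitions. The case analysis of
\cite{Hedicke} disappears, as do the auxiliary functions of \cite{Nakamura,AA},
their equivalent descriptions and the associated pseudo-metric. The comparison of
the two topologies becomes a consequence of the theorem instead of a step in its
proof.

The results below are known, and only the route to them is new. The Reeb
correction in our one lemma is Hedicke's idea \cite[Lemma 3.1]{Hedicke}. We prove
in full a version that preserves the length exactly. The supremum of the length
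over unconstrained paths already appears in \cite{Nakamura}, as the integral
description of $-\delta^-_\alpha$. Statement numbers in \cite{Hedicke} refer to
the arXiv version.

\section{Main Results}

The \textit{Lorentzian length} and the \textit{Hofer length} of a path $\gamma$ are
$$L_\alpha(\gamma):=\int_0^1\min_M\alpha(\dot\gamma_t)\,dt,\qquad
\|\gamma\|_\alpha:=\int_0^1\max_M|\alpha(\dot\gamma_t)|\,dt.$$
The word length on its own always means $L_\alpha$. It is defined for all paths,
it can be negative, and $L_\alpha(\gamma)\geq-\|\gamma\|_\alpha$.

The Hofer norm $|\phi|_\alpha$ of \cite{Shelukhin} is the infimum of
$\|\gamma\|_\alpha$ over the paths from $\id$ to $\phi$. As in \cite{Hedicke} we
use the metric $d_\alpha(\phi,\psi):=|\psi^{-1}\phi|_\alpha$. The Reeb flow of
$\alpha$ is denoted by $R_t$.

\begin{definition}[\cite{Hedicke}]
For $\phi\preccurlyeq\psi$ set
$$\tau_\alpha(\phi,\psi):=\sup\{L_\alpha(\gamma)\mid\gamma
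\text{ is a non-negative path from }\phi\text{ to }\psi\}\in[0,\infty].$$
For all other pairs set $\tau_\alpha(\phi,\psi):=0$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.3]{Hedicke}}]\label{main}
On every closed co-oriented contact manifold the following hold.
\begin{itemize}
\item[(i)] $\tau_\alpha(\phi,\psi)>0$ if and only if $\phi\ll\psi$.
\item[(ii)] The function $\tau_\alpha\colon\Cont\times\Cont\to[0,\infty]$ is
continuous, whether $\Cont$ carries the interval topology or the topology of
$d_\alpha$.
\item[(iii)] If $\phi_1\preccurlyeq\psi\preccurlyeq\phi_2$, then
$\tau_\alpha(\phi_1,\phi_2)\geq\tau_\alpha(\phi_1,\psi)+\tau_\alpha(\psi,\phi_2)$.
\item[(iv)] $\tau_\alpha(\psi\phi_1,\psi\phi_2)=\tau_{\psi^*\alpha}(\phi_1,\phi_2)$
for all $\psi,\phi_1,\phi_2\in\Cont$.
\end{itemize}
\end{theorem}

By (i), the sets $I^+(\phi)$ and $I^-(\phi)$ are the sets where
$\tau_\alpha(\phi,\cdot)$ and $\tau_\alpha(\cdot,\phi)$ are positive. So (ii) gives

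\begin{cor}[{\cite[Proposition 2.1]{Hedicke}}]
The sets $I^\pm(\phi)$, and hence all open sets of the interval topology, are
$d_\alpha$-open.
\end{cor}

The group $\Cont$ is \textit{orderable} if $\preccurlyeq$ is antisymmetric, that
is, if every non-negative loop is constant. The finiteness criterion of
\cite{Hedicke} follows from the same lemma as the theorem.

\begin{cor}[{cf.\ \cite[Corollaries 2.4 and 2.5]{Hedicke}}]\label{finite}
If $\Cont$ is orderable, then
$\tau_\alpha(\phi,\psi)\leq|\psi\phi^{-1}|_\alpha<\infty$ for all $\phi,\psi$, and
$$\tau_\alpha(\phi,R_t\phi)=|R_t|_\alpha=t\qquad\text{for }t\geq0.$$
If $M$ is connected and $\Cont$ is not orderable, then $\tau_\alpha\equiv\infty$.
\end{cor}

\section{Proofs}

By the substitution rule, a smooth non-decreasing reparametrisation of $[0,1]$
preserves the length of a path. It also preserves non-negativity. We can thus
concatenate paths smoothly, after making them constant near their ends. Lengths
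add under concatenation.

\begin{lemma}\label{key}
For every path of positive length there is a positive path with the same end
points and the same length. Consequently every path $\gamma$, non-negative or not,
satisfies
\begin{equation}\label{bound}
L_\alpha(\gamma)\leq\tau_\alpha(\gamma_0,\gamma_1).
\end{equation}
\end{lemma}

\begin{proof}
Let $c:=L_\alpha(\gamma)>0$. The function $m(t):=\min_M\alpha(\dot\gamma_t)$ is
continuous, so there is a polynomial $p$ with $|p-m|<c/2$ on $[0,1]$. Put
$$f(t):=t\int_0^1p(s)\,ds-\int_0^tp(s)\,ds,\qquad\beta_t:=R_{f(t)}\gamma_t.$$
The Reeb flow preserves $\alpha$ and has Hamiltonian $1$, so
$\alpha(\dot\beta_t)=\alpha(\dot\gamma_t)+f'(t)$. Since $f(0)=f(1)=0$, the path
$\beta$ has the same end points and the same length as $\gamma$. It is positive
because
$$\min_M\alpha(\dot\beta_t)=\bigl(m(t)-p(t)\bigr)+\int_0^1p(s)\,ds
>-\frac c2+\frac c2=0.$$
This gives \eqref{bound} for paths of positive length. For all other paths
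\eqref{bound} holds because $\tau_\alpha\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) A positive path has positive length. Conversely, if
$\tau_\alpha(\phi,\psi)>0$, some path from $\phi$ to $\psi$ has positive length,
and Lemma \ref{key} gives $\phi\ll\psi$.

\smallskip
(ii) Let $\epsilon>0$. Call $\phi$ and $\phi'$ \textit{$\epsilon$-close} if there
are paths of length $>-\epsilon$ from $\phi$ to $\phi'$ and from $\phi'$ to $\phi$.
Suppose that $\phi,\phi'$ are $\epsilon$-close and that $\psi,\psi'$ are
$\epsilon$-close. By concatenation, any path $\gamma$ from $\phi$ to $\psi$ extends
to a path from $\phi'$ to $\psi'$ of length $>L_\alpha(\gamma)-2\epsilon$. Applying
\eqref{bound} to the extended paths gives the first of the inequalities
\begin{equation}\label{estimate}
\tau_\alpha(\phi,\psi)\leq\tau_\alpha(\phi',\psi')+2\epsilon,\qquad
\tau_\alpha(\phi',\psi')\leq\tau_\alpha(\phi,\psi)+2\epsilon.
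\end{equation}
The second follows by symmetry. Both hold in $[0,\infty]$. It therefore suffices
to find, in each topology, a neighbourhood of a given $\phi$ whose elements are
$\epsilon$-close to $\phi$.

For the interval topology take $I^+(R_{-\epsilon}\phi)\cap I^-(R_\epsilon\phi)$,
which contains $\phi$. Following the Reeb flow backwards for time $\epsilon$ gives
a path of length $-\epsilon$. So for $\phi'$ in this interval the paths
$$\phi\xrightarrow{\ \text{Reeb}\ }R_{-\epsilon}\phi
\xrightarrow{\ \text{positive}\ }\phi'
\qquad\text{and}\qquad
\phi'\xrightarrow{\ \text{positive}\ }R_\epsilon\phi
\xrightarrow{\ \text{Reeb}\ }\phi$$
both have length $>-\epsilon$.

For $d_\alpha$ take the open ball of radius $\epsilon/\max\rho$ around $\phi$,
where $\phi^*\alpha=\rho\alpha$. For $\phi'$ in this ball there is a path $\eta$
from $\id$ to $\phi^{-1}\phi'$ with $\|\eta\|_\alpha<\epsilon/\max\rho$. Then
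$\phi\eta$ leads from $\phi$ to $\phi'$, and
$\|\phi\eta\|_\alpha=\|\eta\|_{\rho\alpha}<\epsilon$. So this path and its reverse
both have length $>-\epsilon$.

\smallskip
(iii) Concatenate a non-negative path from $\phi_1$ to $\psi$ with one from $\psi$
to $\phi_2$, and take the supremum over both.

\smallskip
(iv) The chain rule gives
$\alpha(\partial_t(\psi\gamma_t))=(\psi^*\alpha)(\dot\gamma_t)$, and $\psi^*\alpha$
is a positive multiple of $\alpha$. Hence $\gamma\mapsto\psi\gamma$ maps the
non-negative paths from $\phi_1$ to $\phi_2$ bijectively to those from $\psi\phi_1$
to $\psi\phi_2$, and $L_\alpha(\psi\gamma)=L_{\psi^*\alpha}(\gamma)$.
\end{proof}

\begin{remark}
The proof also covers the right-invariant Hofer metric $|\phi'\phi^{-1}|_\alpha$
used in \cite{Nakamura}. Right translations preserve $L_\alpha$ and
$\|\cdot\|_\alpha$. So if $\eta$ leads from $\id$ to $\phi'\phi^{-1}$, then
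$\eta\phi$ leads from $\phi$ to $\phi'$ and has the same Hofer length. Thus $\phi$
and $\phi'$ are $\epsilon$-close whenever $|\phi'\phi^{-1}|_\alpha<\epsilon$, and
\eqref{estimate} is a Lipschitz estimate for this metric.
\end{remark}

\begin{proof}[Proof of Corollary \ref{finite}]
Let $\Cont$ be orderable. There is no positive loop, so by Lemma \ref{key} every
loop has length $\leq0$. Let $\gamma$ lead from $\phi$ to $\psi$ and let $\eta$
lead from $\id$ to $\psi\phi^{-1}$. Then $\gamma$ followed by the reverse of
$\eta\phi$ is a loop, whence $L_\alpha(\gamma)\leq\|\eta\|_\alpha$. This proves
$\tau_\alpha(\phi,\psi)\leq|\psi\phi^{-1}|_\alpha$. For $t\geq0$ the paths
$s\mapsto R_{st}\phi$ and $s\mapsto R_{st}$ now give
$$t\leq\tau_\alpha(\phi,R_t\phi)\leq|R_t|_\alpha\leq t.$$

Now let $M$ be connected and let $\gamma$ be a non-constant non-negative loop. We
multiply conjugates of $\gamma$, an idea from \cite[Proposition 2.1.B]{EP}. Two
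standard facts are used (see \cite{Geiges}): a contact vector field tangent to
$\xi$ is zero, and $\Cont$ acts transitively on $M$.

Choose $t_0$ with $\dot\gamma_{t_0}\not\equiv0$. After a right translation we have
$\gamma_{t_0}=\id$. Then $X:=\dot\gamma_{t_0}$ is a non-zero contact vector field
with $\alpha(X)\geq0$, so the open set $U:=\{\alpha(X)>0\}$ is not empty. Choose
$g_1,\dots,g_k\in\Cont$ such that the sets $g_i(U)$ cover $M$. The loop
$$\beta_t:=(g_1\gamma_tg_1^{-1})\cdots(g_k\gamma_tg_k^{-1})$$
is non-negative by the chain rule, and $\alpha$ is everywhere positive on
$\dot\beta_{t_0}=\sum_i(g_i)_*X$. Hence $L_\alpha(\beta)>0$. Given $\phi$ and
$\psi$, translate $\beta$ on the right so that it starts at $\phi$, run through it
$n$ times, and continue along a fixed path to $\psi$. Letting $n\to\infty$ in
\eqref{bound} gives $\tau_\alpha(\phi,\psi)=\infty$.
\end{proof}

\begin{thebibliography}{9}

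\bibitem{AA}
S.~Allais and P.-A.~Arlove,
\textit{Spectral selectors and contact orderability},
arXiv:2309.10578.

\bibitem{Beem}
J.~K.~Beem, P.~E.~Ehrlich and K.~L.~Easley,
\textit{Global Lorentzian geometry},
2nd ed., Marcel Dekker, 1996.

\bibitem{CN}
V.~Chernov and S.~Nemirovski,
\textit{Interval topology in contact geometry},
Commun. Contemp. Math. \textbf{22} (2020).

\bibitem{EP}
Y.~Eliashberg and L.~Polterovich,
\textit{Partially ordered groups and geometry of contact transformations},
Geom. Funct. Anal. \textbf{10} (2000), 1448--1476.

\bibitem{FPR}
M.~Fraser, L.~Polterovich and D.~Rosen,
\textit{On Sandon-type metrics for contactomorphism groups},
Ann. Math. Qu\'ebec \textbf{42} (2018), 191--214.

\bibitem{Geiges}
H.~Geiges,
\textit{An introduction to contact topology},
Cambridge University Press, 2008.

\bibitem{Hedicke}
J.~Hedicke,
\textit{Lorentzian distance functions in contact geometry},
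J. Topol. Anal. \textbf{16} (2024), no.~2; arXiv:2102.13001.

\bibitem{Nakamura}
L.~Nakamura,
\textit{A new metric on the contactomorphism group of orderable contact manifolds},
arXiv:2307.10905.

\bibitem{Shelukhin}
E.~Shelukhin,
\textit{The Hofer norm of a contactomorphism},
J. Symplectic Geom. \textbf{15} (2017), 1173--1208.

\end{thebibliography}

\end{document}
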